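\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[subsection]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}

\title{Halphen pencils and simply connected elliptic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bogomolov and
Tschinkel that a simply connected elliptic threefold over a surface of
Kodaira dimension one can have an orbifold base of general type.
\end{abstract}

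\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

Answering a question of Campana \cite{Ca}, Bogomolov and Tschinkel
\cite{BT} found threefolds $X$ which map onto an orbifold of general type,
although no \'etale cover of $X$ dominates a positive-dimensional variety
of general type. Their $X$ is the fiber product over $\PP^1$ of two surfaces:
\begin{itemize}
\item an elliptic surface with one multiple fiber, obtained by a
logarithmic transform and then shown to be projective;
\item a blowup $B$ of a simply connected surface of Kodaira dimension one,
fibered by an ample pencil. A theorem of Lefschetz type shows that the
complement of a general fiber $D$ is simply connected.
\end{itemize}
The group $\pi_1(X)$ is then computed from the degenerations of the
elliptic fibration over $B\setminus D$. Later accounts and generalizations
\cite{CP,RTW,BJR} also pass through $\pi_1(B\setminus D)$. The examples in
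\cite{BCJW,Ja} are of a different kind, being fibered over curves.

In this note we keep the fiber product of \cite{BT}, but compute $\pi_1(X)$
from its \emph{other} projection. The first factor is the plane blown up
in nine points, and the second is the double cover
$$
y^2=a(t)u^6+b(t)v^6
$$
of $\PP^1\times\PP^1$, with $a,b$ quartics. A rescaling of $u$ and $y$ shows
that every covering of $X$ comes from the blown-up plane, and so is trivial.
We need no logarithmic transforms, no K\"ahler or projectivity criteria,
no Lefschetz theorem, and nothing about the monodromy or the classification
of singular elliptic fibers. The groups $\pi_1(B)$ and $\pi_1(B\setminus D)$
do not enter.

Several ingredients are borrowed. The nine-point construction is due to
Halphen (see \cite{CD}, Section 2). Double covers of $\PP^1\times\PP^1$ of
this bidegree occur in \cite{CP}, Section 2.3, where they are blown up along
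the base locus of an ample pencil; here the second ruling replaces that
pencil. Killing the fundamental group of a general fiber in one degeneration
is a standard device, usually combined with \cite{No}, Lemma 1.5. It is
applied in \cite{RTW,BJR} to the elliptic fibers, and here to curves of
genus two.

\section{Generalities}
\label{sect:gen}

We work over $\C$. An \emph{elliptic fibration} is a surjective morphism
$\varphi\colon X\to B$ of smooth projective varieties whose general fiber
is a smooth connected curve of genus one. Suppose that the points of $B$
with nonsmooth fiber form a strict normal crossing divisor $\bigcup_j D_j$,
and write $n_j$ for the least multiplicity of a component of the general
fiber over $D_j$. Following \cite{Ca,BT}, put
$$
D(\varphi)=\sum_j(1-1/n_j)D_j .
$$
The orbifold $(B,D(\varphi))$ is of \emph{general type} when $\dim(B)>0$ and
$K_B+D(\varphi)$ is big.

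Besides the theory of coverings, we use three textbook facts from topology:
\begin{itemize}
\item a blowup of $\PP^2$ at finitely many points is simply connected;
\item if $M$ is a connected complex surface and $W\subset M$ is the
complement of a closed analytic curve, then $\pi_1(W)\to\pi_1(M)$ is onto;
\item a proper submersion is a locally trivial fiber bundle (Ehresmann).
\end{itemize}

The following statement contains the main theorem of \cite{BT}.

\begin{theo}
\label{thm:main}
For every $m\ge 2$ there are a smooth projective threefold $X$ and an
elliptic fibration $\varphi\colon X\to B$ with the following properties:
\begin{itemize}
\item $X$ is simply connected;
\item $B$ is a smooth projective elliptic surface and $\kappa(B)=1$;
\item $D(\varphi)=(1-1/m)D$, for a smooth irreducible curve $D\subset B$;
\item $K_B+D(\varphi)$ is ample, so that $(B,D(\varphi))$ is of general type.
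\end{itemize}
\end{theo}

\section{Halphen pencils}
\label{sect:halphen}

The next proposition is classical (see \cite{CD}, Section 2). We include
a proof.

\begin{prop}
\label{prop:halphen}
For every $m\ge2$ there are a blowup $S$ of $\PP^2$ at nine distinct points
and an elliptic fibration $\eta\colon S\to\PP^1$ such that
\begin{itemize}
\item $\eta^*(0)=mC$, with $C$ a smooth irreducible curve;
\item all other fibers are reduced and irreducible.
\end{itemize}
\end{prop}

\begin{proof}
Let $C\subset\PP^2$ be a smooth cubic, with a flex $o$ as the origin of its
group law. As a group, $C\simeq(\mathbb R/\Z)^2$. So we can choose
$\Z$-linearly independent points $p_1,\dots,p_8\in C$, and then $p_9$ such
that $\tau=p_1+\dots+p_9$ has order exactly $m$. For integers $c_i$, the sum
$$
\sum_{i=1}^9c_ip_i=\sum_{i=1}^8(c_i-c_9)p_i+c_9\tau
$$
vanishes iff $c_1=\dots=c_9\in m\Z$. In particular, the $p_i$ are distinct.

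Let $S$ be the blowup at these points, $E_i$ the exceptional curves and $H$
the pullback of a line. Identify $C$ with its strict transform, whose class
is $3H-\sum E_i=-K_S$. The class $dH-\sum c_iE_i$ restricts on $C$ to the
divisor $3d[o]-\sum c_i[p_i]$, which is principal iff $3d=\sum c_i$ and
$\sum c_ip_i=0$. Hence
\begin{equation}
\label{eqn:ker}
\Ker\bigl(\Pic(S)\to\Pic(C)\bigr)=\Z\cdot mC .
\end{equation}
Thus $N=\cO_C(C)$ has order exactly $m$, and $H^1(C,N^k)=0$ for $0<k<m$.
Starting from $H^1(S,\cO_S)=0$, the sequences
$$
0\to\cO_S((k-1)C)\to\cO_S(kC)\to N^k\to0
$$
give $H^1(S,\cO_S((m-1)C))=0$. Taking $k=m$, we lift a nowhere vanishing
section of $N^m\simeq\cO_C$ to a section of $\cO_S(mC)$. Its divisor is
disjoint from $C$, so together with $mC$ it spans a pencil without base
points. This defines $\eta\colon S\to\PP^1$ with $\eta^*(0)=mC$.

Let $F=\sum G_j$ be another fiber, with the irreducible components repeated
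according to their multiplicities. Each $G_j$ is disjoint from $C$, so
$G_j\sim k_j\,mC$ for some integer $k_j$, by \eqref{eqn:ker}. Intersecting
with an ample class gives $k_j\ge1$ and $\sum k_j=1$. Therefore $F$ is
reduced and irreducible. Since $F^2=K_S\cdot F=0$, it has arithmetic genus
one, and a general $F$ is smooth by Bertini's theorem.
\end{proof}

\section{Construction}
\label{sect:const}

Let $\eta\colon S\to\PP^1$ be as in Proposition~\ref{prop:halphen} and let
$T\subset\PP^1$ be its finite set of critical values; note that $0\in T$.
Choose binary quartic forms $a,b$ such that the zero set $Z$ of $ab$
consists of eight distinct points outside $T$. The equation
$$
y^2=a(t)u^6+b(t)v^6,\qquad \bigl(t,(u:v)\bigr)\in\PP^1\times\PP^1,
$$
in the total space of $\cO(2,3)$ defines a double cover
$\rho\colon B\to\PP^1\times\PP^1$. We obtain a diagram
$$
\xymatrix{
 & X\ar[d]_{\varphi}\ar[r]^{\psi} & S\ar[d]^{\eta}\\
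\PP^1 & B\ar[l]_{\varepsilon}\ar[r]^{\gamma} & \PP^1
}
$$
in which
\begin{itemize}
\item $\gamma$ is given by $t$, and $\varepsilon$ by $(u:v)$;
\item $X=B\times_{\PP^1}S$ is the fiber product of $\gamma$ and $\eta$.
\end{itemize}

\begin{lemm}
\label{lemm:B}
The surface $B$ is smooth, connected and projective. Moreover,
\begin{itemize}
\item $\gamma$ has connected fibers and is smooth over $\PP^1\setminus Z$;
\item each point of $Z$ lies in arbitrarily small open discs $\Delta$
such that $\gamma^{-1}(\Delta)$ is simply connected;
\item $\varepsilon$ is an elliptic fibration, $K_B=\rho^*\cO(0,1)$ and
$\kappa(B)=1$.
\end{itemize}
\end{lemm}

\begin{proof}
Since $\rho$ is finite, $B$ is projective. A fiber of $\gamma$ is a double
cover of $\PP^1$ with at least one branch point. So it is connected, and
hence so is $B$. For $t\notin Z$ the sextic $a(t)u^6+b(t)v^6$ has six simple
zeros, so $\gamma$ is smooth over $\PP^1\setminus Z$.

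Consider a point of $Z$. By symmetry we may assume that it is a zero of $b$.
Then $z=b/a$ is a local coordinate there. Over a small disc
$\Delta=\{|z|<r\}$ we divide $y$ by a square root of $a$, and the equation
becomes
$$
y^2=u^6+zv^6 .
$$
Along the curve $v=0$ we have $y\neq0$, so $B$ is smooth there. On the
complement of this curve in $\gamma^{-1}(\Delta)$ we put $v=1$ and solve for
$z$. This identifies the complement with the open set
$$
W=\{(u,y)\in\C^2 : |y^2-u^6|<r\}.
$$
Thus $B$ is smooth everywhere. The maps
$$
(u,y)\mapsto(\lambda u,\lambda^3y),\qquad 0\le\lambda\le1,
$$
contract $W$ to a point inside itself. Since $\pi_1(W)$ surjects onto
$\pi_1(\gamma^{-1}(\Delta))$, the latter group is trivial.

The quartic $a(t)u^6+b(t)v^6$ in $t$ has four simple zeros for
$(u:v)=(1:0)$, hence for general $(u:v)$. So $\varepsilon$ is an elliptic
fibration. Finally, the ramification formula gives
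$$
K_B=\rho^*\bigl(\cO(-2,-2)\otimes\cO(2,3)\bigr)
=\rho^*\cO(0,1)=\varepsilon^*\cO(1),
$$
and therefore $\kappa(B)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Being closed in $B\times S$, the scheme $X$ is projective. By base change,
$\varphi$ is smooth over $\PP^1\setminus T$ and $\psi$ is smooth over
$\PP^1\setminus Z$, both of relative dimension one. Since
$T\cap Z=\emptyset$, it follows that $X$ is smooth of dimension three. The
map $\psi$ is proper and surjective, and its fibers are fibers of $\gamma$,
hence connected. Therefore $\psi^{-1}(V)$ is connected for every connected
open $V\subset S$. In particular, $X$ is connected.

The scheme-theoretic fiber of $\varphi$ over $x\in B$ is the fiber of $\eta$
over $\gamma(x)$. So $\varphi$ is an elliptic fibration whose nonsmooth
fibers lie exactly over $\gamma^{-1}(T)$, a disjoint union of smooth
irreducible fibers of $\gamma$. Over $D=\gamma^{-1}(0)$ the fibers of
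$\varphi$ equal $mC$, and all others are reduced. Thus
$D(\varphi)=(1-1/m)D$, and
$$
m\bigl(K_B+D(\varphi)\bigr)=\rho^*\cO(m-1,m)
$$
is ample, because $\rho$ is finite and $m\ge2$.

It remains to compute $\pi_1(X)$. Let $q\colon\tilde X\to X$ be the universal
covering. We claim that every $s\in S$ has an open neighborhood $V$ such that
$q$ is trivial over $\psi^{-1}(V)$.

Suppose first that $\eta(s)\in Z$. Then $\eta$ is a submersion at $s$. So $s$
has a neighborhood $V\simeq\Delta\times\Delta'$ on which $\eta$ is the first
projection, with $\Delta$ as in Lemma~\ref{lemm:B} and $\Delta'$ a disc. The
claim holds because
$$
\psi^{-1}(V)\simeq\gamma^{-1}(\Delta)\times\Delta'
$$
is simply connected.

The remaining points form a connected open set $U=S\setminus\eta^{-1}(Z)$,
over which $\psi$ is a fiber bundle, by Ehresmann's theorem. For a small ball
$V\subset U$, every fiber over $V$ is a deformation retract of
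$\psi^{-1}(V)$. So if $q$ is trivial over one of these fibers, it is trivial
over $\psi^{-1}(V)$. It follows that the set of $s\in U$ for which the claim
holds is open and closed in $U$. This set is nonempty, since the
neighborhoods in the first case meet $U$. The claim is proved.

By the claim, and because $\psi^{-1}$ preserves connectedness of open sets,
$$
V\mapsto\{\text{continuous sections of $q$ over }\psi^{-1}(V)\}
$$
is a locally constant sheaf of sets on $S$, with nonempty stalks. As $S$ is
simply connected, this sheaf has a global section. Thus $q$ has a section,
and $X$ is simply connected.
\end{proof}

The answer to Campana's question follows in the usual way (compare
\cite{CP}, Section 2.1).

\begin{coro}
\label{coro:ws}
No finite \'etale cover of $X$ admits a dominant rational map to a
positive-dimensional variety of general type.
\end{coro}

\begin{proof}
Since $X$ is simply connected, it suffices to consider such a map from $X$
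itself. A variety of general type is not covered by curves of geometric
genus at most one. The map therefore contracts the general fiber of $\varphi$
and factors rationally through $B$. For the same reason it then factors
through $\varepsilon\colon B\to\PP^1$. So its target is a rational curve,
a contradiction.
\end{proof}

\begin{rema}
As for the examples in \cite{BT}, even
$X\setminus\varphi^{-1}(D)=\psi^{-1}(S\setminus C)$ is simply connected.
Indeed, $\pi_1(S\setminus C)$ is normally generated by a small loop around
$C$, and this loop contracts in $E_1\setminus C\simeq\C$. So the covering
argument above applies with $S\setminus C$ in place of $S$.
\end{rema}

\end{document}
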